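\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak M}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Obl}{\Omega_{\beta,\lambda}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Return to equilibrium\\ without positive commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fr\"ohlich and Merkli that a
finite-level atom, weakly coupled to a thermal field of massless bosons,
returns to equilibrium in the sense of ergodic averages. For
infrared-regular interactions the admissible coupling is independent of the
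temperature $T\in(0,T_0]$. For the spin-boson infrared behaviour we allow
couplings of order $|\log T|^{-1}$ as $T\to0$, in place of
$|\log T|^{-9/2}$.

The proof has two ingredients. The pull-through formula, used in both
directions of time, combines with Hardy's inequality to bound the number of
bosons in a zero mode of the Liouvillian. The eigenvalue equation, tested
against vectors with at most one boson, then shows that a zero mode is
determined by one of its coefficients.
\end{abstract}

\section{Introduction}

A small quantum system in contact with an infinite heat bath is expected to
forget its initial state. Jak\v si\'c and Pillet [JP1, JP2] turned this
problem of \emph{return to equilibrium} into a spectral problem for the
Liouvillian $L_\lambda$, the generator of the coupled dynamics in the
Araki--Woods representation [AW]. Here $\lambda$ is the coupling constant.
Convergence of time averages amounts to the simplicity of the eigenvalue
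zero of $L_\lambda$, which is embedded in continuous spectrum.

Fr\"ohlich and Merkli [FM1] proved this simplicity at weak coupling, with
control of the low-temperature limit. Their result covers form factors
behaving like $|k|^{1/2}$ at small momenta, as for an atom in black-body
radiation, and like $|k|^{-1/2}$, as for the spin-boson model. Their proof
has three parts: a virial theorem from [FM2], which involves commutators up
to third order; a positive commutator estimate, obtained from the Feshbach
map and the level shift operator; and a comparison of the coupled and
uncoupled equilibrium states, obtained from a graph expansion in imaginary
time.

Our main result, Theorem \ref{main}, is their theorem with a better exponent
in the infrared-singular case. We use none of these three parts. The proof is
given in Section \ref{s3} and rests on a number bound, Theorem \ref{number},
which is proved from scratch in Section \ref{s4}.

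Other methods yield convergence without time averaging, which we do not
address. Bach, Fr\"ohlich and Sigal [BFS] use spectral deformation and
renormalization, and Derezi\'nski and Jak\v si\'c [DJ] use Mourre theory and
the Feshbach method. Both obtain results uniform in the temperature. De Roeck
and Kupiainen [DK] prove relaxation of the small system by a polymer
expansion around the Markovian weak coupling limit. For later developments
see [M2, DJP2].

Several of our tools are borrowed. Bounds like Theorem \ref{number} are known
from commutator methods, see [M1, FM1, FM2, K\"oMS, M\o]; only our proof is
different. The fact that asymptotic annihilation operators vanish on
eigenvectors goes back to H\o egh-Krohn [HK]. Hiroshima [H] and Arai,
Hirokawa and Hiroshima [AHH] used it to bound the boson number of ground
states, and [H] deduces a bound on their multiplicity. This is the closest
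precedent for our argument that we know. Those papers rely on the
semiboundedness of the Hamiltonian, which has no analogue for $L_\lambda$.
We replace it by splitting the bosons into outgoing and incoming ones, using
the translation structure found in [JP1], and applying Hardy's inequality to
each half. The estimate in Section \ref{s32} is an elementary form of
Fermi's golden rule.

\subsection{The model}

The atom has state space $\C^d$ and a Hamiltonian $H_{at}$ with simple
eigenvalues $E_0<\dots<E_{d-1}$ and orthonormal eigenvectors $\varphi_m$. The
coupled system lives on
\[
\HH=\C^d\otimes\C^d\otimes\mathcal F(\h),\qquad
\h=L^2(\R\times S^2,du\,d\sigma),
\]
where $\mathcal F(\h)$ is the bosonic Fock space, with vacuum $\Omega$, number
operator $N$ and fields $\Phi(f)=(a^*(f)+a(f))/\sqrt2$. Inner products are
antilinear in the first argument. We write $\psi_n$ for the $n$-boson
component of $\psi\in\HH$.

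Let $\beta$ be the inverse temperature. For a function $g$ on $\R^3$, written
in polar coordinates $(u,\sigma)$, set $\tau_\beta g=w_\beta\,g^\sharp$, where
\[
w_\beta(u)=\sqrt{\frac{u}{1-e^{-\beta u}}},\qquad
g^\sharp(u,\sigma)=|u|^{1/2}
\begin{cases} g(u,\sigma),&u>0,\\
e^{i\theta}\,\overline{g(-u,\sigma)},&u<0.\end{cases}
\]
The phase $\theta$ is fixed below. Different phases give unitarily equivalent
models. The Liouvillian is $L_\lambda=L_0+\lambda I$, with
\begin{align}
L_0&=H_{at}\otimes1-1\otimes H_{at}+\mathrm d\Gamma(u),\nonumber\\
I&=\sum_\alpha\Big\{G_\alpha\otimes1\otimes\Phi(\tau_\beta g_\alpha)
-1\otimes\overline{G}_\alpha\otimes
\Phi(e^{-\beta u/2}\tau_\beta g_\alpha)\Big\}.\label{I}
\end{align}
The sum is finite, the $G_\alpha$ are selfadjoint matrices, and the bar denotes
complex conjugation in the basis $(\varphi_m)$. We abbreviate \eqref{I} to
$I=\sum_jX_j\otimes\Phi(f_j)$. The $X_j$ are selfadjoint matrices, and each
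$f_j$ has the form $w_\beta(\pm u)g_\alpha^\sharp$, because
$e^{-\beta u/2}w_\beta(u)=w_\beta(-u)$. Put
\[
b=\sum_j\|X_j\|\,\|f_j\|,\qquad c=\sum_j\|X_j\|\,\|\partial_uf_j\|.
\]
The usual bounds on creation and annihilation operators give
\begin{equation}\label{rel}
\|I\eta\|,\ \|[I,N]\eta\|\le\sqrt2\,b\,\|(N+1)^{1/2}\eta\|.
\end{equation}
Let $\D$ be the span of the vectors $\xi\otimes a^*(h_1)\cdots a^*(h_n)\Omega$,
with $n\ge0$, $\xi\in\C^d\otimes\C^d$ and $h_i\in\h$ compactly supported. The
operator $L_0+\lambda I$ is essentially selfadjoint on $\D$ (we recall the
proof at the end of Section \ref{s4}), and $L_\lambda$ denotes its closure.

The observables form the von Neumann algebra $\mm_\beta$ generated by the
operators $A\otimes1\otimes e^{i\Phi(\tau_\beta g)}$, with $A$ a matrix and
$g\in L^2(\R^3,(1+|k|^{-1})d^3k)$. We take from [DJP1, DJ] the standard
construction of the coupled equilibrium state, valid for all $\beta>0$ and
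$\lambda\in\R$ when the $g_\alpha$ satisfy (A1) below. Namely,
$\sigma_t(A)=e^{itL_\lambda}Ae^{-itL_\lambda}$ is an automorphism group of
$\mm_\beta$, and the normalized vector
\[
\Obl=\mathrm{const}\cdot e^{-\beta(L_0+\lambda I_\ell)/2}
\sum_me^{-\beta E_m/2}\,\varphi_m\otimes\varphi_m\otimes\Omega
\]
is well defined, where $I_\ell$ consists of the first terms in \eqref{I}. This
vector is cyclic and separating for $\mm_\beta$, defines a $\beta$-KMS state,
and satisfies $L_\lambda\Obl=0$. No estimate on $\Obl$ will be needed.

\medskip\noindent\emph{Definition.} The system \emph{returns to equilibrium}
(in the sense of ergodic averages) if, for every normal state $\omega$ and
every $A\in\mm_\beta$,
\begin{equation}\label{rte}
\lim_{t\to\infty}\frac1t\int_0^t\omega(\sigma_s(A))\,ds=\ip{\Obl}{A\Obl}.
\end{equation}

We impose two conditions on the interaction.
\begin{itemize}
\item[(A1)] $g_\alpha=u^p\tilde g_\alpha$, where
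$p\in\{-\frac12,\frac12,\frac32\}$ or $p>2$. The $\tilde g_\alpha$ are $C^3$ in
$u>0$, and $u^2g_\alpha$ and $\partial_u^j\tilde g_\alpha$, $0\le j\le3$, belong
to $L^2(\R^3)$. If $p=-\frac12$, the limits $\tilde g_\alpha(0+,\sigma)$ exist
and lie on a line $e^{i\theta_0}\R$ independent of $\alpha$ and $\sigma$. If
$p>4$, then $\partial_ug_\alpha$ is square integrable over $|k|>1$.
\item[(A2)] For all $m\ne n$,
\[
\int_{S^2}\Big|\sum_\alpha\ip{\varphi_m}{G_\alpha\varphi_n}\,
g_\alpha(|E_m-E_n|,\sigma)\Big|^2d\sigma>0.
\]
\end{itemize}

\noindent\emph{Discussion of the assumptions.} We take $\theta=2\theta_0$ if
$p=-\frac12$; otherwise $\theta$ is arbitrary. Condition (A2) is the Fermi
golden rule condition of [FM1]. We use it only for $m=0$.

Condition (A1) is that of [FM1], without some requirements at $u=0$ that we do
not need. Its last clause is implicit there. The remarks after
[FM1, Theorem 3.2] take (A1) to give $\partial_u^j\tau_\beta g_\alpha\in\h$ for
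$j\le3$, the proof in [FM1] depends on this, and the case $j=1$ already implies
the clause. For $p\le4$ we derive the same integrability from the other
conditions. For larger $p$ it has to be stated: consider $p=10$ and
$g=u^{-4}\sin(u^4)$ at large $u$. For such a form factor the commutator used in
[FM1] is undefined, and we make no claim either.

\section{Main results}

Fix $\beta_0>0$, and set $\ell(\beta)=1$ if $p>-\frac12$ and
$\ell(\beta)=1+\log(1+\beta)$ if $p=-\frac12$.

\begin{theorem}[Return to equilibrium]\label{main}
Assume (A1) and (A2). There is a $\lambda_0>0$ such that, for all
$\beta\ge\beta_0$ and
\[
0<|\lambda|<\lambda_0\,\ell(\beta)^{-1},
\]
we have $\ker L_\lambda=\C\,\Obl$, and \eqref{rte} holds.
\end{theorem}

Since $\ell(\beta)\ge1$, this contains [FM1, Theorem 2.1], where the condition
is $0<|\lambda|<\lambda_0\ell(\beta)^{-9/2}$. The temperature dependence comes
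entirely from the constant $c$ in the next result, which holds at any coupling
strength.

\begin{theorem}[Number bound]\label{number}
Suppose that $f_j,\partial_uf_j\in\h$ for all $j$, and let $\lambda\in\R$. Every
$\psi\in\ker L_\lambda$ lies in $\dom N^{1/2}$ and satisfies
\[
\|N^{1/2}\psi\|\le2c\,|\lambda|\,\|\psi\|.
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Outline of the argument}

We show that a vector in $\ker L_\lambda$ vanishes if it is orthogonal to
$\varphi_0\otimes\varphi_0\otimes\Omega$. By Theorem \ref{number}, such a vector
lies almost entirely in the vacuum sector. The zero-boson part of the
eigenvalue equation makes its off-diagonal atomic coefficients small. The
one-boson part does the same for the diagonal ones, because each excited level
can decay to the ground level.

In this section $C$ denotes constants independent of $\lambda$ and of
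$\beta\ge\beta_0$. We regard functions of $(u,\sigma)$ as functions of $u$ with
values in $L^2(S^2)$, whose norm we write as $|\cdot|$. For $1\le n\le d-1$ put
\[
\omega_n=E_n-E_0,\qquad
r_n=\sum_\alpha\ip{\varphi_0}{G_\alpha\varphi_n}\,\tau_\beta g_\alpha .
\]
The assumptions enter only through the following estimates, which are checked
in Section \ref{s33}.

\begin{proposition}\label{ff}
We have $f_j,\partial_uf_j\in\h$, with $b\le C$ and $c^2\le C\ell(\beta)$. There
are $\gamma>0$ and $\delta\in(0,1]$, independent of $\beta$, such that
$|r_n(u)|\ge\gamma$ for $u\in[\omega_n,\omega_n+\delta]$ and all $n\ge1$.
\end{proposition}

\subsection{Simplicity of the kernel}\label{s32}

Let $0<|\lambda|\le\delta$, and suppose that $\psi\in\ker L_\lambda$ is a unit
vector orthogonal to $\varphi_0\otimes\varphi_0\otimes\Omega$. Write
\[
\psi_0=v\otimes\Omega,\qquad v=\sum_{m,n}v_{mn}\,\varphi_m\otimes\varphi_n,
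\qquad v_{00}=0 .
\]
Theorem \ref{number} and Proposition \ref{ff} give
\begin{equation}\label{nu}
\nu:=\|\psi-\psi_0\|\le\|N^{1/2}\psi\|\le C|\lambda|\,\ell(\beta)^{1/2}.
\end{equation}
We insert two kinds of vectors $\chi\in\D$ into the identity
\begin{equation}\label{test}
\ip{L_0\chi}{\psi}+\lambda\ip{I\chi}{\psi}=0 .
\end{equation}

\emph{No boson.} For $\chi=\varphi_m\otimes\varphi_n\otimes\Omega$ the first term
is $(E_m-E_n)v_{mn}$, and $\|I\chi\|\le C$ by \eqref{rel}. Hence
\begin{equation}\label{off}
|v_{mn}|\le C|\lambda|\qquad(m\ne n).
\end{equation}

\emph{One boson.} Fix $n\ge1$, let $J=[\omega_n,\omega_n+|\lambda|]$, and take
\[
\chi=\varphi_0\otimes\varphi_n\otimes a^*(h)\Omega,\qquad
h=\frac{1_J\,r_n}{\|1_J\,r_n\|}.
\]
On this vector $L_0$ acts as multiplication by $u-\omega_n$. So $L_0\chi$ is a
one-boson vector of norm at most $|\lambda|$, and
$|\ip{L_0\chi}{\psi}|\le|\lambda|\nu$. The vector $I\chi$ has only a zero-boson
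and a two-boson component, and $|\ip{(I\chi)_2}{\psi}|\le C\nu$. Dividing
\eqref{test} by $\lambda$, we get
\begin{equation}\label{vac}
|\ip{(I\chi)_0}{\psi}|\le C\nu .
\end{equation}
On the other hand,
\[
\sqrt2\,\ip{(I\chi)_0}{\psi}
=\sum_j\ip{h}{f_j}\,\ip{\varphi_0\otimes\varphi_n}{X_jv}.
\]
By \eqref{off}, replacing $v$ by its diagonal part
$v'=\sum_{m\ge1}v_{mm}\varphi_m\otimes\varphi_m$ changes this sum by at most
$C|\lambda|$. Moreover,
\[
\ip{\varphi_0\otimes\varphi_n}{(G_\alpha\otimes1)v'}
=\ip{\varphi_0}{G_\alpha\varphi_n}\,v_{nn},\qquad
\ip{\varphi_0\otimes\varphi_n}{(1\otimes\overline G_\alpha)v'}=0 .
\]
Thus, after the replacement, the sum equals $\ip{h}{r_n}v_{nn}$. Since
$\ip{h}{r_n}=\|1_Jr_n\|\ge\gamma|\lambda|^{1/2}$, it follows from \eqref{vac} and
\eqref{nu} that
\begin{equation}\label{diag}
\gamma|\lambda|^{1/2}|v_{nn}|\le C(\nu+|\lambda|)
\le C|\lambda|\,\ell(\beta)^{1/2}.
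\end{equation}

Together, \eqref{nu}, \eqref{off} and \eqref{diag} yield
\[
1=\nu^2+\sum_{m,n}|v_{mn}|^2\le C_0\,|\lambda|\,\ell(\beta),
\]
with $C_0$ independent of $\lambda$ and $\beta\ge\beta_0$. This is impossible if
$|\lambda|\ell(\beta)<\lambda_0:=\min(\delta,1/C_0)$. For such $\lambda\neq0$ the
linear functional $\psi\mapsto v_{00}$ is therefore injective on
$\ker L_\lambda$, and $\ker L_\lambda=\C\,\Obl$.

The passage to \eqref{rte} is standard. For $B$ in the commutant of
$\mm_\beta$,
\[
\ip{B\Obl}{\sigma_s(A)B\Obl}=\ip{B^*B\Obl}{e^{isL_\lambda}A\Obl}.
\]
By the mean ergodic theorem, the time average of the right side tends to
$\|B\Obl\|^2\ip{\Obl}{A\Obl}$. The vectors $B\Obl$ are dense, because $\Obl$ is
separating. As $\|\sigma_s(A)\|=\|A\|$, the limit extends to all vector states,
and then to all density matrices.\qed

\subsection{Proof of Proposition \ref{ff}}\label{s33}

We omit the index $\alpha$ and first show that
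\begin{equation}\label{H1}
g^\sharp\in H^1(\R;L^2(S^2)),\qquad
\int_\R(1+|u|)\big(|g^\sharp|^2+|\partial_ug^\sharp|^2\big)\,du<\infty .
\end{equation}

\emph{Small $u$.} For $h\in C^1((0,1])$, integrating $(u|h|^2)'$ over
$[\epsilon,1]$, using $2u|h||h'|\le\frac12|h|^2+2u^2|h'|^2$ and letting
$\epsilon\to0$ gives
\[
\int_0^1|h|^2\,du\le2|h(1)|^2+4\int_0^1u^2|h'|^2\,du
\le C\int_0^1u^2\big(|h|^2+|h'|^2\big)\,du .
\]
Applied to $\tilde g$ and $\partial_u\tilde g$, this shows that $\tilde g$ is $H^1$
on $(0,1)$. So is $g^\sharp=u^{p+1/2}\tilde g$, since the exponent is $0$ or at
least $1$. If $p>-\frac12$, then $g^\sharp(0\pm)=0$. If $p=-\frac12$, the choice
$\theta=2\theta_0$ gives $g^\sharp(0-)=g^\sharp(0+)$. In both cases $g^\sharp$ is
$H^1$ on $(-1,1)$.

\emph{Large $u$.} It suffices that $g$ and $\partial_ug$ be square integrable
over $|k|>1$. This is contained in (A1), except for $\partial_ug$ when $p\le4$.
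In that case use the interpolation inequality
$\|h'\|\le C(\epsilon^{-1}\|h\|+\epsilon^2\|h'''\|)$, $0<\epsilon\le1$, in
$L^2([n,n+1]\times S^2)$. With $\epsilon=n^{-2}$ it gives, in that norm,
\[
n^{p+1}\|\partial_u\tilde g\|
\le C\big(n^{p+3}\|\tilde g\|+n\,\|\partial_u^3\tilde g\|\big).
\]
The right side is square summable over $n\ge1$ by (A1). Since
$\partial_ug=pg/u+u^p\partial_u\tilde g$, this completes the proof of \eqref{H1}.

\emph{Dependence on $\beta$.} We have $w_\beta(u)=\beta^{-1/2}w_1(\beta u)$. The
function $w_1$ is smooth, with $w_1(s)\le C(1+|s|)^{1/2}$ and
$|w_1'(s)|\le C(1+|s|)^{-1/2}$. Hence
\[
w_\beta(u)^2\le C(\beta^{-1}+|u|),\qquad
w_\beta'(u)^2\le\frac{C}{\beta^{-1}+|u|}.
\]
For $f=w_\beta(\pm u)g^\sharp$ and $\beta\ge\beta_0$, \eqref{H1} now gives
$\|f\|\le C$ and
\[
\|\partial_uf\|^2\le C+C\int_{-1}^1\frac{|g^\sharp(u)|^2}{\beta^{-1}+|u|}\,du .
\]
As $g^\sharp$ is bounded, the integral is at most $C\log(1+\beta)$. If
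$p>-\frac12$, then $g^\sharp(0)=0$, so $|g^\sharp(u)|^2\le C|u|$ by the
Cauchy--Schwarz inequality, and the integral is at most $C$. This proves the
bounds on $b$ and $c$.

Finally, $\tau_\beta g=u(1-e^{-\beta u})^{-1/2}g$ for $u>0$, so that
\[
|r_n(u)|\ge u\,\Big|\sum_\alpha\ip{\varphi_0}{G_\alpha\varphi_n}\,g_\alpha(u)\Big| .
\]
The right side does not depend on $\beta$. It is continuous in $u>0$ by
\eqref{H1}, and positive at $u=\omega_n$ by (A2). This gives $\gamma$ and
$\delta$.\qed

\section{Proof of Theorem \ref{number}}\label{s4}

Write $L=L_\lambda$. We collect the annihilation operators into one closed
operator $a:\dom N^{1/2}\to\h\otimes\HH$, given by
\[
(a\eta)_n(y;y_1,\dots,y_n)=\sqrt{n+1}\;\eta_{n+1}(y,y_1,\dots,y_n),
\qquad y,y_i\in\R\times S^2 .
\]
It satisfies $\|a\eta\|=\|N^{1/2}\eta\|$. Let $M$ be the selfadjoint generator of
the group $e^{itu}\otimes e^{itL}$ on $\h\otimes\HH$, and define a bounded
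operator $F:\HH\to\h\otimes\HH$ by $F\eta=2^{-1/2}\sum_jf_j\otimes X_j\eta$.

\begin{proposition}[Pull-through formula]\label{pull}
If $\eta\in\dom N^{1/2}$ and $t\in\R$, then $e^{itL}\eta\in\dom N^{1/2}$ and
\begin{equation}\label{pt}
a\,e^{itL}\eta=e^{itM}a\eta+i\lambda\int_0^te^{isM}F\,e^{i(t-s)L}\eta\,ds .
\end{equation}
\end{proposition}

We deduce the theorem first and prove the formula afterwards. The Fourier
transform $\hat f(x)=(2\pi)^{-1/2}\int e^{ixu}f(u)\,du$ identifies
$\h\otimes\HH$ with $L^2(\R,dx;L^2(S^2)\otimes\HH)$, where
\[
(e^{itM}\Psi)(x)=e^{itL}\,\Psi(x+t).
\]
Let $Q_\pm$ be the projections onto $\pm x>0$. Put
$\kappa(x)=2^{-1/2}\sum_j\|X_j\|\,\|\hat f_j(x)\|_{L^2(S^2)}$. Then
$\|(F\eta)(x)\|\le\kappa(x)\|\eta\|$, and $\|x\kappa\|_{L^2}\le c/\sqrt2$ by
Plancherel's theorem.

Apply $Q_+$ to \eqref{pt} and let $t\to+\infty$. The first term on the right
tends to zero, because its squared norm is $\int_t^\infty\|(a\eta)(x)\|^2dx$. At
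a point $x>0$, the second term has norm at most
$|\lambda|\,\|\eta\|\int_x^\infty\kappa$, for all $t>0$. Writing
$\int_x^\infty\kappa=\int_1^\infty x\kappa(sx)\,ds$ and using Minkowski's
inequality, we obtain Hardy's inequality
\[
\Big\|\int_x^\infty\kappa\,\Big\|_{L^2((0,\infty),dx)}
\le\|x\kappa\|_{L^2}\int_1^\infty s^{-3/2}\,ds\le\sqrt2\,c .
\]
The same argument applies to $Q_-$ as $t\to-\infty$, with
$\int_{-\infty}^x\kappa$ in place of $\int_x^\infty\kappa$. Therefore
\begin{equation}\label{half}
\limsup_{t\to\pm\infty}\|Q_\pm a\,e^{itL}\eta\|\le\sqrt2\,c\,|\lambda|\,\|\eta\|,
\qquad\eta\in\dom N^{1/2}.
\end{equation}

Now let $\psi\in\ker L$, and let $P_m$ be the projection onto $N\le m$. We have
$\|aP_m\|\le\sqrt m$ and $Q_\pm aP_m=(1\otimes P_{m-1})Q_\pm a$ on
$\dom N^{1/2}$. Also $\|\psi-e^{itL}\eta\|=\|\psi-\eta\|$ for all $t$. Hence, for
$\eta\in\dom N^{1/2}$,
\[
\|Q_\pm aP_m\psi\|\le\|Q_\pm a\,e^{itL}\eta\|+\sqrt m\,\|\psi-\eta\| .
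\]
Let first $t\to\pm\infty$ and then $\eta\to\psi$. By \eqref{half},
$\|Q_\pm aP_m\psi\|\le\sqrt2\,c|\lambda|\,\|\psi\|$. Adding the squares for the
two signs gives
\[
\|N^{1/2}P_m\psi\|^2\le4c^2\lambda^2\|\psi\|^2 ,
\]
and the theorem follows as $m\to\infty$.\qed

\medskip\noindent\emph{Proof of Proposition \ref{pull}.} The canonical commutation
relations give $aL=Ma+\lambda F$ on $\D$. To integrate this identity we make its
coefficients bounded. For $0<\epsilon\le1$ let $R=(1+\epsilon N)^{-1}$. This
operator preserves $\D$, and $[R,L]=\lambda\epsilon R[I,N]R$ there. So, on $\D$,
\begin{equation}\label{reg}
aRL=MaR+\lambda F_\epsilon,\qquad F_\epsilon=FR+\epsilon\,aR[I,N]R .
\end{equation}
From $\|\epsilon\,aR\|\le\epsilon^{1/2}$ and \eqref{rel} we get
\[
\|(F_\epsilon-FR)\eta\|\le\sqrt2\,b\,\|\epsilon^{1/2}(N+1)^{1/2}R\eta\| .
\]
The operators $\epsilon^{1/2}(N+1)^{1/2}R$ are contractions and tend strongly to
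zero as $\epsilon\to0$. Thus the $F_\epsilon$ are uniformly bounded and tend
strongly to $F$.

Since $aR$ and $F_\epsilon$ are bounded, $M$ is closed and $\D$ is a core for $L$,
the operator $aR$ maps $\dom L$ into $\dom M$, and \eqref{reg} holds on $\dom L$.
For $\eta\in\dom L$ we may therefore differentiate
$e^{isM}aR\,e^{i(t-s)L}\eta$ in $s$ and integrate from $0$ to $t$. The result is
\[
aR\,e^{itL}\eta=e^{itM}aR\eta
+i\lambda\int_0^te^{isM}F_\epsilon\,e^{i(t-s)L}\eta\,ds .
\]
By continuity this holds for all $\eta\in\HH$. If $\eta\in\dom N^{1/2}$, the right
side converges to that of \eqref{pt} as $\epsilon\to0$, by dominated convergence.
Since $Re^{itL}\eta\to e^{itL}\eta$ and $a$ is closed, the proposition
follows.\qed

\medskip\noindent\emph{Essential selfadjointness on $\D$.} This is Carleman's
argument for Jacobi matrices. Let $\psi$ be orthogonal to
$(L_0+\lambda I\pm i)\D$. On the $n$-boson sector $I$ is bounded, and the
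$n$-boson vectors of $\D$ form a core for $L_0$. Hence $\psi_n\in\dom L_0$ and
\[
L_0\psi_n+\lambda\big(I\psi_{n-1}+I\psi_{n+1}\big)_n=\pm i\psi_n ,
\]
with $\psi_{-1}=0$. Take the inner product with $\psi_n$ and sum the imaginary
parts over $n\le m$. The sum telescopes, and \eqref{rel} gives
\[
\|P_m\psi\|^2=|\lambda\operatorname{Im}\ip{I\psi_m}{\psi_{m+1}}|
\le\sqrt2\,b\,|\lambda|\sqrt{m+1}\;\|\psi_m\|\,\|\psi_{m+1}\| .
\]
Because $\sum_m\|\psi_m\|\|\psi_{m+1}\|<\infty$, the right side tends to zero along
a subsequence. So $\psi=0$.\qed

\begin{thebibliography}{K\"oMS}
\bibitem[AHH]{AHH} A. Arai, M. Hirokawa, F. Hiroshima, Regularities of ground
states of quantum field models, arXiv:math-ph/0409055.
\bibitem[AW]{AW} H. Araki, E. J. Woods, Representations of the canonical
commutation relations describing a nonrelativistic infinite free Bose gas,
J. Math. Phys. 4 (1963), 637--662.
\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, Return to equilibrium,
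J. Math. Phys. 41 (2000), 3985--4060.
\bibitem[DJ]{DJ} J. Derezi\'nski, V. Jak\v si\'c, Return to equilibrium for
Pauli--Fierz systems, Ann. Henri Poincar\'e 4 (2003), 739--793.
\bibitem[DJP1]{DJP1} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Perturbation
theory of $W^*$-dynamics, Liouvilleans and KMS-states, Rev. Math. Phys. 15
(2003), 447--489.
\bibitem[DJP2]{DJP2} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Miniatures on
open quantum systems, arXiv:2601.20373.
\bibitem[DK]{DK} W. De Roeck, A. Kupiainen, `Return to equilibrium' for weakly
coupled quantum systems: a simple polymer expansion, arXiv:1005.1080.
\bibitem[FM1]{FM1} J. Fr\"ohlich, M. Merkli, Another return of ``Return to
Equilibrium'', Commun. Math. Phys. 251 (2004), 235--262;
arXiv:math-ph/0410011.
\bibitem[FM2]{FM2} J. Fr\"ohlich, M. Merkli, Thermal ionization, Math. Phys. Anal.
Geom. 7 (2004), 239--287.
\bibitem[H]{H} F. Hiroshima, Multiplicity of ground states in quantum field
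models: applications of asymptotic fields, arXiv:math-ph/0402075.
\bibitem[HK]{HK} R. H\o egh-Krohn, Asymptotic fields in some models of quantum
field theory I, J. Math. Phys. 9 (1968), 2075--2080.
\bibitem[JP1]{JP1} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction
II, Commun. Math. Phys. 176 (1996), 619--644.
\bibitem[JP2]{JP2} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction
III, Commun. Math. Phys. 178 (1996), 627--651.
\bibitem[K\"oMS]{KoMS} M. K\"onenberg, M. Merkli, H. Song, Ergodicity of the
spin-boson model for arbitrary coupling strength, Commun. Math. Phys. 336
(2015), 261--285.
\bibitem[M1]{M1} M. Merkli, Positive commutators in non-equilibrium quantum
statistical mechanics, Commun. Math. Phys. 223 (2001), 327--362.
\bibitem[M2]{M2} M. Merkli, Dynamics of open quantum systems II, Markovian
approximation, arXiv:2105.00023.
\bibitem[M\o]{Mo} J. S. M\o ller, Fully coupled Pauli--Fierz systems at zero and
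positive temperature, arXiv:1210.7500.
\end{thebibliography}

\end{document}
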